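\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\mI}{\mathcal I}
\newcommand{\mT}{\mathcal T}
\newcommand{\mS}{\mathcal S}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mL}{\mathcal L}
\newcommand{\Av}{\mathsf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp diffusive limits for radiative heat transfer]{Sharp Diffusive Limits for a Radiative Heat Transfer System without Spectral Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

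\begin{abstract}
We consider steady radiative heat transfer with mean free path $\eps$ and scattering coefficient $\kappa\in[0,1]$, in a periodic slab or in any bounded $C^3$ domain of $\R^3$. For nonnegative $C^{1,1}$ boundary data of any size, the interior profile and the flat Milne layer approximate the temperature and the mean intensity in $L^\infty$ with error $O(\min\{1,\eps/\sqrt{1-\kappa}\})$. This bound is optimal for all $\eps$ and all $\kappa<1$. In the slab it also holds for the full intensity. No spectral assumption is made, which removes the main hypothesis of Ghattassi--Huo--Masmoudi and Jiang--Ju--Ouyang. We then construct an approximation of the full solution whose $L^\infty$ error is $O(\eps)$ uniformly in $\kappa\in[0,1]$. The endpoint $\kappa=1$ covers neutron transport in non-convex domains. The $O(\eps+\kappa)$ vanishing-scattering estimate is also proved without spectral assumptions. All of these results rest on one differential inequality of Kato type.
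\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Problem statement}
Let $\Omega$ be the slab $\T^2\times(0,1)$ or a bounded domain in $\R^3$ with $C^3$ boundary, not necessarily convex. For $0<\eps\le1$ and $0\le\kappa\le1$ put
\[
 \sigma=1-\kappa,\qquad \ell=\eps/\sqrt\sigma\in(0,\infty],\qquad \ell_*=\min\{1,\ell\}.
\]
The intensity $I(x,\beta)$, $\beta\in\Sp$, and the temperature $T(x)$ solve
\begin{equation}\label{sys}
\begin{cases}
 \eps\beta\cdot\nabla I+I=S:=\kappa\bar I+\sigma T^4,\\
 -\eps^2\Delta T=4\pi\sigma(\bar I-T^4),\\
 I|_{\gamma_-}=I_b,\qquad T|_{\partial\Omega}=T_b.
\end{cases}
\end{equation}
Here $\bar I$ is the mean of $I$ over $\Sp$, $\nu$ is the \emph{inner} unit normal, and $\gamma_-=\{(p,\beta)\in\partial\Omega\times\Sp:\beta\cdot\nu(p)>0\}$.

The data are Borel functions on $\overline{\gamma_-}$ and $\partial\Omega$, and for some $a_2>0$,
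\begin{equation}\label{bd}
 0\le T_b\le a_2,\qquad 0\le I_b\le a_2^4.
\end{equation}
Let $\hat I_b(p,\mu)$ be the mean of $I_b(p,\cdot)$ over the circle $\beta\cdot\nu(p)=\mu$. We assume
\begin{equation}\label{reg}
\begin{gathered}
 \|T_b\|_{C^{1,1}(\partial\Omega)}+\sup_{0<\mu<1}\|\hat I_b(\cdot,\mu)\|_{C^{1,1}(\partial\Omega)}\le C_{\rm data},\\
 |I_b(p,\beta)-I_b(p',\beta)|\le C_{\rm data}|p-p'|\quad\text{whenever both values are defined}.
\end{gathered}
\end{equation}
This holds if $T_b\in C^{1,1}(\partial\Omega)$ and $I_b\in C^{1,1}(\partial\Omega\times\Sp)$. In the slab, two bounded tangential derivatives suffice, with no regularity in $\beta$.

Let $t_b=\inf\{t>0:x-\eps t\beta\notin\Omega\}$ and $x_b=x-\eps t_b\beta$. The solution of the transport equation with source $q(x)$ and inflow $I_b$ is
\begin{equation}\label{L}
 \mL q(x,\beta)=\int_0^\infty e^{-t}\big[q(x-\eps t\beta)\one_{t<t_b}+I_b(x_b,\beta)\one_{t\ge t_b}\big]\dd t.
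\end{equation}
A \emph{solution} of \eqref{sys} is a bounded pair $(I,T)$ such that $I=\mL S$, $0\le T\in C(\overline\Omega)$, $T=T_b$ on $\partial\Omega$, and the second equation holds in distributions.

\subsection{Related works}
Diffusion limits for linear transport were justified in \cite{BLP,BSS}, and the Rosseland approximation in \cite{BGP}. For radiation coupled to heat conduction, see \cite{Kelley,Amosov} for well-posedness at fixed $\eps$ in related settings, and \cite{KS} for the diffusion limit and the nonlinear Milne problem.

Ghattassi, Huo and Masmoudi treated \eqref{sys} with $\kappa=0$ and boundary layers. They studied the Milne problem \cite{GHM1} and obtained $O(\eps)$ estimates in $L^\infty$, in the slab \cite{GHM2} and, with a geometrically corrected layer, in the disk \cite{GHM3}. These estimates require a \emph{spectral assumption}. This is a weighted Hardy inequality for the Milne temperature, which they verify when $I_b-T_b^4$ is small.

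The closest work is that of Jiang, Ju and Ouyang \cite{JJO}, who allow $\kappa<1$ in the slab. Their Theorem 1.4 gives the $L^\infty$ error $C\eps(1-\kappa)^{-K_6}$ for $\eps\le c(1-\kappa)^{\widehat K_6}$, where their formulas give $K_6=40979$ and $\widehat K_6=123017$. It requires the spectral assumption, $23$ tangential derivatives of the data, $\inf T_b>0$, and $I_b=T_b^4$ on the upper face. Under a second spectral assumption, their Theorem 1.6 gives an $O(\eps+\kappa)$ approximation by the non-scattering profiles.

Curved boundaries have been studied mostly for neutron transport, which is the case $\kappa=1$. Wu and Guo \cite{WG} showed that the flat Milne layer fails to approximate the intensity in $L^\infty$ in a disk, and introduced a geometric correction. This theory was extended to convex domains; see \cite{Wu}. In general non-convex domains, Guo and Wu \cite{GW} proved the limit in $L^2$. Ouyang and Wu \cite{OW} recently treated polygons. Dematt\`e and Vel\'azquez \cite{DV} proved locally uniform convergence in convex domains by building supersolutions for the integral form of the equation. We also work with the integral form and with barriers.

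\subsection{Leading-order expansion}
\subsubsection{Interior profile}
Put $P(t)=\max\{t,0\}^4$ and $H(t)=t+\frac{4\pi}3P(t)$. In the interior, the Hilbert expansion formally gives $I\approx T_0^4$ and $T\approx T_0$, with $H(T_0)$ harmonic. The boundary values of $T_0$ are determined by the layer.

\subsubsection{Boundary layer}
For $p\in\partial\Omega$ and $\mu=\beta\cdot\nu(p)$, the Milne problem on $\eta>0$ is
\begin{equation}\label{milne}
\begin{cases}
 \mu\partial_\eta\mathbf I+\mathbf I=\mathbf S:=\kappa\bar{\mathbf I}+\sigma\mathbf T^4,\qquad
 -\mathbf T''=4\pi\sigma(\bar{\mathbf I}-\mathbf T^4),\\
 \mathbf I(0,\beta)=I_b(p,\beta)\ \ (\mu>0),\qquad \mathbf T(0)=T_b(p).
\end{cases}
\end{equation}
The layer has a kinetic part of width $\eps$ and a thermal part of width $\ell$. Both appear in the weight
\begin{equation}\label{theta}
 \theta(\eta)=e^{-\eta/4}+\sqrt\sigma\,e^{-\sqrt\sigma\eta/4}.
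\end{equation}

\begin{theorem}[Nonlinear Milne problem]\label{thmM}
Assume \eqref{bd}. Problem \eqref{milne} has exactly one bounded solution with $\mathbf T\ge0$. It satisfies $\mathbf T\le a_2$ and $0\le\mathbf I\le a_2^4$, and $\Lambda=\mathbf T+\int_{\Sp}\mu^2\mathbf I\dd\beta$ does not depend on $\eta$. Define
\[
 T_\infty=H^{-1}(\Lambda),\quad \mT=\mathbf T-T_\infty,\quad \mI=\mathbf I-T_\infty^4,\quad \mS=\mathbf S-T_\infty^4.
\]
Then, with $C$ depending only on $a_2$,
\begin{equation}\label{dec}
 |\mT|+|\mI|\le Ce^{-\sqrt\sigma\eta/2},\quad
 |\mT'|\le C\sqrt\sigma e^{-\sqrt\sigma\eta/2},\quad
 |\mT+\tfrac{4\pi}3\bar\mI|\le C\theta.
\end{equation}
If \eqref{reg} holds, then $\Lambda$, $T_\infty$, $\mT(\eta)$, $\bar\mI(\eta)$ and $\mS(\eta)$ are bounded in $C^{1,1}(\partial\Omega)$ as functions of $p$, uniformly in $\eta$ and $\kappa$.
\end{theorem}

The following estimate takes the place of the spectral assumption. The coefficient need only be nonnegative and bounded, and the source need not decay.

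\begin{theorem}[Linear Milne problem]\label{thmL}
Let $a(\eta)$ and $f(\eta)$ be bounded and measurable, with $0\le a\le a^*$. Every bounded solution of
\begin{equation}\label{lin}
 \mu\partial_\eta\phi+\phi=\kappa\bar\phi+\sigma(ag+f),\qquad -g''=4\pi\sigma(\bar\phi-ag-f)
\end{equation}
with inflow $\phi_b$ satisfies
\[
 \|\phi\|_\infty+\|g\|_\infty\le C\big(\|\phi_b\|_\infty+|g(0)|+\|f\|_\infty\big),
\]
where $C$ depends only on $a^*$.
\end{theorem}

\subsubsection{Composite approximation}
Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Fix $d_0>0$ so that, on $\{|d|<4d_0\}$, the function $d$ is $C^3$ and the nearest boundary point $p(x)$ is $C^2$. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-d_0,d_0]$ and vanishes outside $(-2d_0,2d_0)$. For a family $q_p(\eta)$, $p\in\partial\Omega$, and $x\in\overline\Omega$, write
\[
 q^\sharp(x)=\chi(d(x))\,q_{p(x)}(\eta),\qquad \eta=d(x)/\eps.
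\]
Let $Y$ be the harmonic function in $\Omega$ with boundary values $\Lambda$. Set $T_0=H^{-1}(Y)$ and
\begin{equation}\label{comp}
 T^a=T_0+\mT^\sharp,\qquad I^a=T_0^4+\mI^\sharp,\qquad S^a=T_0^4+\mS^\sharp.
\end{equation}

\subsection{Main results}
In this subsection \eqref{bd} and \eqref{reg} are assumed. The constant $C$ depends only on $\Omega$, $\chi$, $a_2$ and $C_{\rm data}$.

\begin{theorem}[Diffusive limit]\label{thm1}
For all $\eps\in(0,1]$ and $\kappa\in[0,1]$, problem \eqref{sys} has exactly one solution, and
\begin{equation}\label{main}
 \|T-T^a\|_\infty+\|\bar I-\bar I^a\|_\infty+\|I-\mL S^a\|_\infty\le C\min\Big\{1,\frac{\eps}{\sqrt{1-\kappa}}\Big\}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] In the slab, $\|I-I^a\|_\infty\le C\ell_*$.
\item[(ii)] In a general domain, $|I-I^a|\le C\ell_*$ where $d\ge2d_0$, and elsewhere
\[
 |I-I^a|(x,\beta)\le C\Big(\ell_*+\frac{\eps}{|\beta\cdot\nu(p(x))|}\Big).
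\]
\item[(iii)] The rate is optimal. In the slab, take $T_b=1$, with $I_b=16$ on $\{x_3=0\}$ and $I_b=1$ on $\{x_3=1\}$. There is $c>0$ such that
\[
 \|T-T^a\|_\infty+\|\bar I-\bar I^a\|_\infty\ge c\,\ell_*\qquad\text{for all }\eps\in(0,1],\ \kappa\in[0,1).
\]
\end{enumerate}
\end{theorem}

Thus the profiles \eqref{comp} are asymptotically correct for all data if and only if $\eps^2/(1-\kappa)\to0$. One linear combination of the unknowns is approximated better, and it determines the whole solution.

\begin{theorem}[Uniform approximation]\label{thm2}
Let $Z^a=T^a+\frac{4\pi}3\bar I^a=Y+(\mT+\frac{4\pi}3\bar\mI)^\sharp$. For all $\eps\in(0,1]$ and $\kappa\in[0,1]$,
\begin{equation}\label{Z}
 \big\|T+\tfrac{4\pi}3\bar I-Z^a\big\|_\infty\le C\eps.
\end{equation}
Let $\widetilde T$ solve the scalar problem
\begin{equation}\label{scal}
 -\eps^2\Delta\widetilde T+3\sigma H(\widetilde T)=3\sigma Z^a,\qquad \widetilde T|_{\partial\Omega}=T_b,
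\end{equation}
and put $\widetilde I=\mL\big(\frac{3\kappa}{4\pi}(Z^a-\widetilde T)+\sigma P(\widetilde T)\big)$. Then
\[
 \|T-\widetilde T\|_\infty+\|I-\widetilde I\|_\infty\le C\eps.
\]
\end{theorem}

\begin{theorem}[Vanishing scattering]\label{thm3}
Let $(I^a_{\rm ns},T^a_{\rm ns})$ be the profiles \eqref{comp} for $\kappa=0$. For all $\eps\in(0,1]$ and $\kappa\in[0,1]$,
\[
 \|T-T^a_{\rm ns}\|_\infty+\|\bar I-\bar I^a_{\rm ns}\|_\infty\le C(\eps+\kappa).
\]
In the slab, also $\|I-I^a_{\rm ns}\|_\infty\le C(\eps+\kappa)$.
\end{theorem}

\begin{remark}
The cutoff in \cite{JJO} has width of order $\sigma^5$. By \eqref{dec}, using it in place of $\chi$ changes the profiles by $O(\eps\sigma^{-11/2})$. Hence Theorems \ref{thm1} and \ref{thm3} imply the estimates of \cite[Theorems 1.4 and 1.6]{JJO}. The higher-order expansion built there is neither used nor reproved here. We do not claim that \eqref{reg} is the least possible regularity.
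\end{remark}

\begin{remark}
For $\kappa=1$ and $T_b=0$, system \eqref{sys} is the neutron transport equation, and $I_\infty=\frac3{4\pi}\Lambda$ is the end state of the classical Milne problem. Theorem \ref{thm2} says that, up to $O(\eps)$ in $L^\infty$, $\bar I$ is the harmonic extension of $I_\infty$ plus $(\bar{\mathbf I}-I_\infty)^\sharp$. One application of $\mL$ then gives $I$ to the same accuracy. We are not aware of an earlier estimate of this kind in general non-convex domains. It does not conflict with \cite{WG}, because $\mL$ follows the true rays.
\end{remark}

\subsection{Key points}
$\bullet$ \emph{A Kato inequality.} Let $K$ be the kernel that maps a source to the mean intensity. There is a kernel $M$ with $0\le M\le K$ and $\eps^2\Delta M=K-\delta_0$. For the differences $s,g$ of two sources and two temperatures, put $W=|g|+4\pi M*|s|$ and $w=g+4\pi M*s$. Up to residuals, $w$ is harmonic and
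\[
 \eps^2\Delta W\ge\sigma(W-|w|)\ \text{ in }\Omega,\qquad \eps^2\Delta W\ge W\ \text{ outside }\Omega.
\]
The linearized coefficient cancels, so no hypothesis on the profile is needed.

The representation of $K$ by screened Poisson kernels is the basis of the $A_N$ method in neutron transport; see \cite{Coppa}. The constant $\Lambda$ is a version of Eddington's $K$-integral \cite{Ch}. It was combined with a boundary flux estimate in \cite[Lemma 2.5]{JJO} to prove Lipschitz dependence on the Milne data uniformly in $\kappa$. That argument is the starting point of ours.

$\bullet$ \emph{Curvature is averaged out.} For each path length $t$, the curved and flat geometries disagree about visibility only on a set of directions of measure $O(\eps t)$. We never differentiate the intensity, so its grazing singularity plays no role.

$\bullet$ \emph{The remainder is estimated from the boundary inward.} A barrier gives $W\le C(\eps+d)$. So $w=O(\eps)$ on the boundary, and then everywhere. The term $\sigma(W-|w|)$ stops the growth of $W$ at distance $\ell$.

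\subsection{Notations}
Functions on $\Omega$ or on $(0,\infty)$ are extended by zero before they are convolved. The ambient space is $X=\R^3$, or $X=\T^2\times\R$ for the slab. At a point $x\in\Omega$ we write $\eta=d(x)/\eps$ and $\theta=\theta(\eta)$. If $d(x)<2d_0$ we also write $p=p(x)$, $\nu=\nu(p)$ and $\mu=\beta\cdot\nu$. The constants $C,c>0$, and those implicit in $O(\cdot)$, never depend on $\eps$ or $\kappa$. We set $\sgn0=0$.

\subsection{Organization of the paper}
Section \ref{s2} contains the Kato inequality, Theorem \ref{thmL} and well-posedness. Theorem \ref{thmM} is proved in Section \ref{s3}. We compute the residuals of \eqref{comp} in Section \ref{s4}, prove Theorems \ref{thm1} and \ref{thm2} in Section \ref{s5}, and prove Theorem \ref{thm3} in Section \ref{s6}.

\section{Linear problem}\label{s2}
\subsection{The kernels}
The function $G_h(x)=e^{-|x|/h}/(4\pi h^2|x|)$ is a probability density on $\R^3$, and $h^2\Delta G_h=G_h-\delta_0$. Define
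\[
 K=\int_0^1G_{\eps\tau}\dd\tau=\frac{e^{-|x|/\eps}}{4\pi\eps|x|^2},\qquad M=\int_0^1\tau^2G_{\eps\tau}\dd\tau.
\]
Then
\begin{equation}\label{KM}
 0\le M\le K,\qquad \int K=1,\qquad \int M=\tfrac13,\qquad \eps^2\Delta M=K-\delta_0.
\end{equation}
Let $\Av_tq(x)$ be the mean of $q(x-\eps t\beta)$ over $\beta\in\Sp$. In polar coordinates,
\begin{equation}\label{polar}
 K*q=\int_0^\infty e^{-t}\Av_tq\dd t,\qquad M*q=\int_0^\infty\varrho(t)\Av_tq\dd t,\qquad 0\le\varrho(t)\le e^{-t}.
\end{equation}
We shall use the mean value estimate
\begin{equation}\label{mv}
 |\Av_tq(x)-q(x)|\le\tfrac16\eps^2t^2\|\Delta q\|_{L^\infty(\Omega)}\qquad(t<\eta).
\end{equation}
For $\eps=1$, the kernels $K,M$ act on functions of one variable as
\[
 k(\eta)=\int_0^1\frac{e^{-|\eta|/\tau}}{2\tau}\dd\tau,\qquad m(\eta)=\int_0^1\tau^2\,\frac{e^{-|\eta|/\tau}}{2\tau}\dd\tau.
\]
These also satisfy \eqref{KM}. In this section, $D$ is either $\Omega$ or $(0,\infty)$. In the second case $\eps=1$ and $(K,M)=(k,m)$.

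\begin{lemma}\label{sub}
Let $q$ be bounded on $D$.
\begin{enumerate}
\item[(a)] If $|q|\le(K-M)*|q|+c_1$ in $D$, then $|q|\le3c_1$.
\item[(b)] Let $D=(0,\infty)$ and $E=c_1e^{-\lambda_1\eta}+c_2e^{-\lambda_2\eta}$, with $c_j\ge0$ and $0\le\lambda_j\le\frac12$. If $|q|\le(k-m)*|q|+E$ in $D$, then $|q|\le9E$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel $K-M$ is nonnegative and has mass $2/3$. For $0\le\lambda\le\frac12$,
\[
 \int_\R(k-m)e^{\lambda\eta}\dd\eta=\int_0^1\frac{1-\tau^2}{1-\lambda^2\tau^2}\dd\tau\le\frac89.
\]
Iterate the hypothesis and sum the geometric series.
\end{proof}

\subsection{The Kato inequality}
Let $s,u,g,a,r_1,r_2,r_3$ be bounded on $D$, with $a\ge0$ and $g\in C(\overline D)$. Suppose that in $D$,
\begin{equation}\label{gen}
 s=\kappa u+\sigma ag+r_1,\qquad -\eps^2\Delta g=4\pi\sigma(u-ag)+r_2,\qquad u=K*s+r_3.
\end{equation}
Put
\begin{equation}\label{Ww}
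 W=|g|+4\pi M*|s|,\qquad w=g+4\pi M*s,\qquad r=4\pi|r_1|+|r_2|+4\pi|r_3|.
\end{equation}

\begin{lemma}\label{kato}
\begin{enumerate}
\item[(a)] In $\mathcal D'(D)$ we have $\eps^2\Delta W\ge\sigma(W-|w|)-r$.
\item[(b)] If $D=\Omega$ and $g=0$ on $\partial\Omega$, then $\eps^2\Delta W\ge\one_{X\setminus\Omega}W-\one_\Omega r$ in $\mathcal D'(X)$. Here the last equation of \eqref{gen} may be weakened to $|u|\le K*|s|+|r_3|$.
\item[(c)] In $D$ we have $|s|\le(K-M)*|s|+(1+a)W+r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose smooth convex functions $j_n$ that vanish near $0$, with $|j_n'|\le1$, $j_n\to|\cdot|$ and $j_n'\to\sgn$ pointwise. Since $\Delta g$ is bounded, $\Delta j_n(g)\ge j_n'(g)\Delta g$. The limit is Kato's inequality \cite{Kato}, $\Delta|g|\ge\sgn(g)\Delta g$ in $D$. In case (b), $j_n(g)$ vanishes near $\partial\Omega$, so $\Delta|g|\ge\one_\Omega\sgn(g)\Delta g$ in all of $X$.

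In $D$ we therefore have
\begin{align*}
 \eps^2\Delta|g|&\ge4\pi\sigma(a|g|-u\sgn g)-|r_2|,\\
 \eps^2\Delta(M*|s|)&=K*|s|-|s|\ge K*|s|-\kappa|u|-\sigma a|g|-|r_1|.
\end{align*}
Add $4\pi$ times the second line to the first. The terms containing $a$ cancel:
\begin{equation}\label{sum}
 \eps^2\Delta W\ge4\pi\big(K*|s|-\kappa|u|-\sigma u\sgn g\big)-4\pi|r_1|-|r_2|.
\end{equation}
If $|u|\le K*|s|+|r_3|$, the right side is at least $-r$. Outside $\Omega$, the bounded function $4\pi\eps^2\Delta(M*|s|)$ equals $4\pi K*|s|\ge W$. This proves (b).

If $u=K*s+r_3$, the right side of \eqref{sum} is at least
\[
 4\pi\sigma\big(K*|s|-\sgn(g)\,K*s\big)-r.
\]
Since $|s(y)|-\sgn(g(x))s(y)\ge0$ for all $x,y$, we may replace $K$ by the smaller kernel $M$. Now
\[
 4\pi\big(M*|s|-\sgn(g)\,M*s\big)=W-w\sgn g\ge W-|w|,
\]
which proves (a). Part (c) follows from $|s|\le K*|s|+a|g|+|r_1|+|r_3|$.
\end{proof}

\subsection{Proof of Theorem \ref{thmL}}
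We use the following maximum principle on the half-line:
\begin{equation}\label{mp}
 V\in C([0,\infty))\text{ bounded},\quad V''\ge\sigma V,\quad V(0)\le0\quad\Longrightarrow\quad V\le0.
\end{equation}
Indeed, $\max\{V,0\}$ is convex and bounded, hence nonincreasing.

Let $N=\|\phi_b\|_\infty+|g(0)|+\|f\|_\infty$. Replacing $(g,f)$ by $(g-g(0),f+ag(0))$, we may assume $g(0)=0$. Let $s=\kappa\bar\phi+\sigma(ag+f)$. Along characteristics,
\begin{equation}\label{char}
 \phi(\eta,\beta)=\int_0^\infty e^{-t}\big[s(\eta-t\mu)\one_{t\mu<\eta}+\phi_b(\beta)\one_{t\mu\ge\eta}\big]\dd t.
\end{equation}
Integrating in $\beta$ gives
\begin{equation}\label{mom}
 \bar\phi=k*s+b,\qquad \int_{\Sp}\mu^2\phi\dd\beta=4\pi(m*s+B),
\end{equation}
where
\begin{equation}\label{bB}
 b(\eta)=\frac1{4\pi}\int_{\mu>0}\phi_b\,e^{-\eta/\mu}\dd\beta,\qquad B(\eta)=\frac1{4\pi}\int_{\mu>0}\mu^2\phi_b\,e^{-\eta/\mu}\dd\beta.
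\end{equation}
Note that $B''=b$ and $|b|+|B|\le Ne^{-\eta}$.

Thus \eqref{gen} holds with $u=\bar\phi$, $r_1=\sigma f$, $r_2=-4\pi\sigma f$ and $r_3=b$. Also
\begin{equation}\label{first}
 (w+4\pi B)''=g''+4\pi(\bar\phi-s)=0.
\end{equation}
So the bounded function $w+4\pi B$ is constant, and $|w|\le W(0)+CN$. Since $\sigma+\kappa e^{-\eta}\ge\max\{\sigma,e^{-\eta}\}$, Lemma \ref{kato}(a) gives
\[
 W''\ge\sigma(W-W(0))-C_1N(\sigma+\kappa e^{-\eta}).
\]
Apply \eqref{mp} to $V=W-W(0)-C_1N(1-e^{-\eta})$. We obtain
\[
 W\le W(0)+C_1N,\qquad W'(0+)\le C_1N.
\]
On the other hand, $g(0)=0$ and $|m'|\ge m$, so
\[
 W'(0+)\ge4\pi\int_0^\infty|m'|\,|s|\dd\eta\ge W(0).
\]
Hence $W\le2C_1N$. Lemmas \ref{kato}(c) and \ref{sub}(a) give $|s|\le CN$, and \eqref{char} gives $|\phi|\le CN$. \qed

\subsection{Existence and uniqueness}
\begin{lemma}\label{wp}
Under \eqref{bd} and \eqref{reg}, problem \eqref{sys} has exactly one solution. It satisfies $T\le a_2$ and $0\le I\le a_2^4$. The same holds for \eqref{milne} under \eqref{bd}.
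\end{lemma}
\begin{proof}
Existence is the usual monotone iteration. Let $L=16\pi a_2^3$. Start from $(S^0,T^0)=(0,0)$ and define
\begin{gather*}
 S^{n+1}=\kappa\overline{\mL S^n}+\sigma(T^n)^4,\\
 (L-\eps^2\Delta)T^{n+1}=4\pi\sigma\big(\overline{\mL S^n}-(T^n)^4\big)+LT^n,\qquad T^{n+1}|_{\partial\Omega}=T_b.
\end{gather*}
This map preserves order and maps $\{0\le S\le a_2^4,\ 0\le T\le a_2\}$ into itself. So the iterates increase to a limit. By elliptic estimates $T^n$ converges uniformly, and the limit is a solution. On the half-line, use \eqref{char} in place of $\mL$ and take the bounded solution of the second equation; the convergence is then locally uniform.

Let $s,u,g$ be the differences of $S,\bar I,T$ for two solutions of \eqref{sys}. They satisfy the first two equations of \eqref{gen} with $r_1=r_2=0$, where $a\ge0$ is a difference quotient of $P$. By \eqref{L} and \eqref{polar}, $|u|\le K*|s|$. Lemma \ref{kato}(b) shows that $W\ge0$ is subharmonic in $X$. It tends to zero at infinity, so $W=0$. Uniqueness for \eqref{milne} follows from Theorem \ref{thmL}.
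\end{proof}

\section{Nonlinear Milne problem}\label{s3}
We prove Theorem \ref{thmM}, together with the estimate
\begin{equation}\label{osc}
 |\mS(\eta')-\mS(\eta)|\le Ce^{|\eta-\eta'|/2}\,\theta(\eta)\qquad(\eta>0,\ \eta'\in\R),
\end{equation}
in which $\mS=0$ on $(-\infty,0]$. From now on, $b,B$ denote the functions \eqref{bB} for the inflow $I_b(p,\cdot)$, and $\tilde b,\tilde B$ denote those for the inflow $I_b(p,\cdot)-T_\infty^4$.

\medskip\noindent\emph{Step 1. The first integral.}
Existence and uniqueness are in Lemma \ref{wp}. By \eqref{mom} and the computation \eqref{first}, $\Lambda$ is constant. It lies in $[0,H(a_2)]$, so $0\le T_\infty\le a_2$. Put $\mQ=\mathbf T^4-T_\infty^4$. Then $\mQ=a\mT$ with $0\le a\le4a_2^3$, and $(\mI,\mT)$ solves \eqref{lin} with $f=0$. Since $\Lambda=H(T_\infty)$,
\begin{equation}\label{cen}
\begin{gathered}
 \bar\mI=k*\mS+\tilde b,\qquad \mT+4\pi(m*\mS+\tilde B)=0,\\
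 \mS=\kappa\bar\mI+\sigma\mQ,\qquad \mT''=4\pi(\mS-\bar\mI)=4\pi\sigma(\mQ-\bar\mI).
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 2. Decay.}
Apply Lemma \ref{kato}(a) with $(s,g)=(\mS,\mT)$. Here $w=-4\pi\tilde B$ and $r=4\pi|\tilde b|$, so $W''\ge\sigma W-Ce^{-\eta}$. The function $V_0=2e^{-\sqrt\sigma\eta/2}-e^{-\eta}$ satisfies $V_0(0)=1$ and
\[
 V_0''-\sigma V_0=-\tfrac32\sigma e^{-\sqrt\sigma\eta/2}-\kappa e^{-\eta}\le-e^{-\eta}.
\]
By \eqref{mp}, $W\le CV_0$. Lemmas \ref{kato}(c) and \ref{sub}(b) give $|\mS|\le Ce^{-\sqrt\sigma\eta/2}$, and \eqref{char} gives the same bound for $\mI$. Hence $|\mT''|\le C\sigma e^{-\sqrt\sigma\eta/2}$. For $\sigma>0$, integrating from infinity gives the bound for $\mT'$. For $\sigma=0$, $\mT$ is constant.

\medskip\noindent\emph{Step 3. Separation of the two scales.}
First, \eqref{osc} holds with $\mT$ in place of $\mS$. For $\eta'>0$ this follows from the bound on $\mT'$. For $\eta'\le0$ it follows from $1\le e^{|\eta-\eta'|/4}e^{-\eta/4}$. Consequently
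\[
 |k*\mT-\mT|+|m*\mT-\tfrac13\mT|\le C\theta\qquad(\eta>0).
\]
Let $z=\mT+\frac{4\pi}3\mS$. By \eqref{cen}, for $\eta>0$,
\begin{align*}
 m*z&=m*\mT-\tfrac13\mT-\tfrac{4\pi}3\tilde B=O(\theta),\\
 z-k*z&=\mT-k*\mT+\tfrac{4\pi}3\tilde b+\tfrac13\mT''=O(\theta).
\end{align*}
Thus $z=(k-m)*z+O(\theta)$, and Lemma \ref{sub}(b) gives $|z|\le C\theta$. Since $\mT+\frac{4\pi}3\bar\mI=z-\frac13\mT''$, the proof of \eqref{dec} is complete. Also $|z(\eta')|\le Ce^{|\eta-\eta'|/4}\theta(\eta)$, so \eqref{osc} follows from $\mS=\frac3{4\pi}(z-\mT)$.

\medskip\noindent\emph{Step 4. Tangential regularity.}
Average $\mathbf I$ over the circles $\beta\cdot\nu=\mu$. This gives a function of $(\eta,\mu)$ that solves \eqref{milne} with inflow $\hat I_b(p,\mu)$, and it leaves $\bar{\mathbf I},\mathbf S,\mathbf T,\Lambda$ unchanged. Work in a chart $\xi\mapsto p(\xi)$.

Theorem \ref{thmL} and \eqref{reg} show that the averaged solutions at $\xi$ and $\xi+h$ differ by $O(|h|)$. Let $\delta_h^2$ be the centered second difference in $\xi$. Taylor's formula gives
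\[
 \delta_h^2(\mathbf T^4)=4\mathbf T^3\,\delta_h^2\mathbf T+f,\qquad |f|\le C|h|^2.
\]
So the second differences solve \eqref{lin} with $a=4\mathbf T^3$ and boundary data of size $O(|h|^2)$. By Theorem \ref{thmL} they are $O(|h|^2)$. A continuous function with this property is both semiconvex and semiconcave, hence $C^{1,1}$. This applies to $\mathbf T(\eta)$, $\bar{\mathbf I}(\eta)$, $\mathbf S(\eta)$ and $\Lambda$, and therefore to $T_\infty=H^{-1}(\Lambda)$. \qed

\section{Residuals of the matched profiles}\label{s4}
Since $\Lambda\in C^{1,1}(\partial\Omega)$, the $W^{2,4}$ estimate for the Dirichlet problem \cite[Theorem 9.15]{GT} bounds $Y$ in $C^1(\overline\Omega)$. Moreover
\[
 \Delta T_0=-\tfrac{4\pi}3\Delta T_0^4=-H''(T_0)|\nabla T_0|^2/H'(T_0).
\]
Hence
\begin{equation}\label{T0}
 0\le T_0\le a_2,\qquad |\nabla T_0|+|\Delta T_0|+|\Delta T_0^4|\le C.
\end{equation}

\subsection{Flattening the boundary}
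\begin{lemma}\label{ray}
Let $(I,T)$ solve \eqref{sys}. In $\Omega$,
\begin{align}
 \bar I&=K*S+b^\sharp+O(\eps e^{-\eta/2}),\label{r1}\\
 K*T_0^4&=T_0^4-(b-\tilde b)^\sharp+O(\eps e^{-\eta/2}+\eps^2),\label{r2}\\
 M*T_0^4&=\tfrac13T_0^4-(B-\tilde B)^\sharp+O(\eps).\label{r3}
\end{align}
\end{lemma}
\begin{proof}
Fix $x\in\Omega$, and first let $\eta\le t<d_0/\eps$. Then $\chi(d(x))=1$, and
\[
 \big|\eps^{-1}d(x-\eps t'\beta)-(\eta-t'\mu)\big|\le C_0\eps t'^2\qquad(0\le t'\le t).
\]
The set $E_t=\{\beta:|\eta-t\mu|\le C_0\eps t^2\}$ has measure at most $C\eps t$. For $\beta\notin E_t$ there are two cases.
\begin{itemize}
\item If $t\mu<\eta$, then $\eta-t'\mu\ge(t'/t)(\eta-t\mu)>C_0\eps t'^2$ for $0<t'\le t$. The whole segment lies in $\Omega$, so $t<t_b$.
\item If $t\mu>\eta$, then $x-\eps t\beta\notin\Omega$. So $t_b\le t$ and $|x_b-p|\le2\eps t$.
\end{itemize}
Compare the bracket in \eqref{L}, for $q=S$, with
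\[
 (S\one_\Omega)(x-\eps t\beta)+\chi(d(x))I_b(p,\beta)\one_{t\mu>\eta}.
\]
They agree for $t<\eta$. For $t\ge\eta$, their means over $\beta$ differ by $O(\eps t)$. This follows from the two cases above and \eqref{reg} when $\eps t<d_0$, and from boundedness when $\eps t\ge d_0$. Integrating against $e^{-t}$ gives \eqref{r1}.

Next, let $\pi_t$ be the normalized measure of $\{\beta:t\mu>\eta\}$. We have
\[
 \Av_t(T_0^4\one_\Omega)(x)=T_0^4(x)-\chi(d(x))T_\infty^4(p)\,\pi_t+
 \begin{cases}O(\eps^2t^2),&t<\eta,\\ O(\eps t),&t\ge\eta.\end{cases}
\]
The first case follows from \eqref{mv} and \eqref{T0}. The second follows from the same description of the rays and the Lipschitz bound on $T_0$. Now use \eqref{polar} and
\[
 b-\tilde b=T_\infty^4\int_0^\infty e^{-t}\pi_t\dd t,\qquad B-\tilde B=T_\infty^4\int_0^\infty\varrho(t)\pi_t\dd t.\qedhere
\]
\end{proof}

\begin{lemma}\label{flat}
In $\Omega$,
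\begin{gather}
 |K*\mS^\sharp-(k*\mS)^\sharp|+|M*\mS^\sharp-(m*\mS)^\sharp|\le C(\eps\theta+\eps^2),\label{f1}\\
 \eps^2\Delta\mT^\sharp=(\mT'')^\sharp+O(\eps\theta+\eps^2),\qquad \eps^2\Delta B^\sharp=b^\sharp+O(\eps e^{-\eta}).\label{f2}
\end{gather}
\end{lemma}
\begin{proof}
Put $F(y,\zeta)=\chi(d(y))\mS_{p(y)}(\zeta)$ for $y\in X$ and $\zeta\in\R$. This function is bounded in $C^{1,1}$ with respect to $y$, uniformly in $\zeta$, and $\mS^\sharp(y)=F(y,d(y)/\eps)$. By \eqref{polar}, estimate \eqref{f1} follows from
\begin{equation}\label{f3}
 \Av_t\mS^\sharp(x)=\frac12\int_{-1}^1F(x,\eta-t\mu)\dd\mu+O\big(\eps te^{t/2}\theta(\eta)+\eps^2t^2\big).
\end{equation}
This is clear if $\eps t$ exceeds a small fixed constant. It is also clear if $d(x)\ge2d_0$, because then $|F(y,\zeta)|\le C|y-x|^2$.

In the remaining case, write $\beta(\mu,\omega)=\mu\nu+\sqrt{1-\mu^2}\,\omega$, where $\omega$ runs over the unit circle of $\nu^\perp$. Define $\mu^*(\mu,\omega)$ by
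\[
 d(x-\eps t\beta)=\eps(\eta-t\mu^*).
\]
On the normal line through $x$ we have $\nabla d=\nu$. Hence $\mu^*(\pm1,\omega)=\pm1$ and
\[
 |\nabla d(x-\eps t\beta)-\nu|\le C\eps t\sqrt{1-\mu^2}.
\]
Since $\nu\cdot\partial_\mu\beta=1$ and $|\partial_\mu\beta|=(1-\mu^2)^{-1/2}$, it follows that
\[
 \partial_\mu\mu^*=\nabla d(x-\eps t\beta)\cdot\partial_\mu\beta=1+O(\eps t).
\]
So $\beta\mapsto\beta^*=\beta(\mu^*,\omega)$ is a bijection of $\Sp$, and $\mathrm d\beta=J\dd\beta^*$, where $J=1+O(\eps t)$ has mean $1$. Also $|\mu^*-\mu|\le C\eps t(1-|\mu|)$, which gives $|\beta^*-\beta|\le C\eps t$. Changing variables and expanding $F$ in its first argument, we get
\[
 \Av_t\mS^\sharp(x)=\frac1{4\pi}\int_{\Sp}\big[JF-\eps t\,\beta^*\cdot\nabla_yF\big](x,\eta-t\mu^*)\dd\beta^*+O(\eps^2t^2).
\]
The tangential part of $\beta^*\cdot\nabla_yF$ has zero mean in $\omega$. Its normal part is $\mu^*\chi'\mS_p(\eta-t\mu^*)$. So the error in \eqref{f3} is, up to $O(\eps^2t^2)$, the mean of
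\[
 \big[(J-1)\chi-\eps t\mu^*\chi'\big]\,\mS_p(\eta-t\mu^*).
\]
The bracket is $O(\eps t)$ and has mean zero. We may therefore subtract $\mS_p(\eta)$ from the second factor, and \eqref{osc} gives \eqref{f3}.

For \eqref{f2}, use the coordinates $(p,d)$. In them $\Delta=\partial_d^2+(\Delta d)\partial_d+\Delta_\parallel$, where $\Delta_\parallel$ is a second-order operator in $p$ with bounded coefficients. By Theorem \ref{thmM}, $\mT$ has bounded second derivatives in $p$, and $|\mT'|\le C\theta$. By \eqref{reg}, $B'$, $B$ and the first two $p$-derivatives of $B$ are $O(e^{-\eta})$, while $B''=b$. Both formulas follow.
\end{proof}

\subsection{Remainder equations}
From now on,
\[
 s=S-S^a,\qquad u=\bar I-\bar I^a,\qquad g=T-T^a.
\]
Write $P(T)-P(T^a)=ag$ with $0\le a\le C$. The functions $W,w,r$ are defined by \eqref{Ww}. Note that $g=0$ on $\partial\Omega$.

\begin{proposition}\label{res}
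The system \eqref{gen} holds in $\Omega$, with
\begin{equation}\label{rb}
 r\le C(\eps\theta+\eps^2).
\end{equation}
Moreover, the function $w^*=T+4\pi(M*S+B^\sharp)$ satisfies
\begin{equation}\label{ws}
 |\eps^2\Delta w^*|\le C\eps e^{-\eta/2},\qquad |w-(w^*-Y)|\le C\eps\qquad\text{in }\Omega.
\end{equation}
\end{proposition}
\begin{proof}
Let $f=P(T^a)-T_0^4-\mQ^\sharp$. Then
\begin{equation}\label{f}
 f=\big[P(T_0+\chi\mT)-P(T_0)\big]-\chi\big[P(T_\infty+\mT)-P(T_\infty)\big].
\end{equation}
Since $|T_0-T_\infty(p)|+(1-\chi)\le Cd$, we have $|f|\le Cd\,|\mT|$. Therefore
\[
 \sigma|f|\le C\eps\sigma\eta\,e^{-\sqrt\sigma\eta/2}\le C\eps\theta.
\]
By \eqref{sys} and \eqref{cen},
\begin{align*}
 r_1&=\sigma f,\\
 r_2&=\eps^2\Delta T_0+\big[\eps^2\Delta\mT^\sharp-(\mT'')^\sharp\big]-4\pi\sigma f,\\
 r_3&=\big[\bar I-K*S-b^\sharp\big]+\big[K*T_0^4-T_0^4+(b-\tilde b)^\sharp\big]+\big[K*\mS^\sharp-(k*\mS)^\sharp\big].
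\end{align*}
Now \eqref{rb} follows from \eqref{T0} and Lemmas \ref{ray} and \ref{flat}.

By \eqref{sys}, $\eps^2\Delta T=4\pi(S-\bar I)$. So \eqref{KM} gives
\[
 \eps^2\Delta w^*=4\pi\big(K*S-\bar I+\eps^2\Delta B^\sharp\big),
\]
which is $O(\eps e^{-\eta/2})$ by \eqref{r1} and \eqref{f2}. Finally, by \eqref{r3}, \eqref{f1} and \eqref{cen},
\begin{align*}
 w^*-w&=T^a+4\pi(M*S^a+B^\sharp)\\
 &=H(T_0)+\big(\mT+4\pi(m*\mS+\tilde B)\big)^\sharp+O(\eps)=Y+O(\eps).\qedhere
\end{align*}
\end{proof}

\section{Remainder estimate}\label{s5}
All profiles and solutions are uniformly bounded. In proving \eqref{main} and \eqref{Z} we may therefore assume that $\eps\le d_0$ and that $\eps|\Delta d|\le\frac12$ on $\{|d|\le2d_0\}$.

\subsection{Barriers}
Let $-\Delta\psi=1$ in $\Omega$ and $\psi=0$ on $\partial\Omega$. Then $\psi\in C^2(\overline\Omega)$ and $0\le\psi\le C_2d$. By Hopf's lemma, $|\nabla\psi|\ge c$ on some collar $\{d\le d_1\}$. For $h>0$ put
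\[
 v_h=C_3\big[\min\{h,1\}\,\psi+h\big(1-e^{-\psi/(4C_2h)}\big)\big].
\]
The second term in the bracket is superharmonic. On $\{d\le d_1\}$ its Laplacian is at most $-ch^{-1}e^{-d/(4h)}$. On $\{d\ge d_1\}$ we have $h^{-1}e^{-d/(4h)}\le C\min\{h,1\}$. Hence, for $C_3$ large and independent of $h$,
\begin{equation}\label{vh}
 -\Delta v_h\ge h^{-1}e^{-d/(4h)},\qquad 0\le v_h\le C\min\{h,d\},\qquad |\nabla v_h|\le C.
\end{equation}

\subsection{Proof of estimate \eqref{main}}
\emph{Step 1. The estimate near the boundary.}
Let $v=\psi+v_\eps+v_\ell$, omitting $v_\ell$ if $\sigma=0$. By \eqref{vh}, $-\eps^2\Delta v\ge\eps\theta+\eps^2$. Fix a constant $A\ge\sup|\nabla v|$, independent of $\eps$ and $\kappa$, and define
\[
 V=\begin{cases}
 2A\eps+v&\text{in }\Omega,\\
 A\eps\big(1+\max\{0,1+d/(2\eps)\}^2\big)&\text{in }X\setminus\Omega.
 \end{cases}
\]
This function is continuous. Outside $\overline\Omega$ we have $\eps^2\Delta V\le A\eps\le V$. On $\partial\Omega$, the derivative $\partial_\nu V$ equals $A$ from the outside and is at most $A$ from the inside. So the surface part of $\Delta V$ is nonpositive, and
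\[
 \eps^2\Delta V\le\one_{X\setminus\Omega}V-\one_\Omega(\eps\theta+\eps^2)\quad\text{in }\mathcal D'(X).
\]
By Lemma \ref{kato}(b) and \eqref{rb}, for a suitable $C$ the continuous function $W-CV$ is subharmonic on the open set where it is positive. This set is bounded, since $W\to0$ at infinity and $V\ge A\eps$. By the maximum principle it is empty. Thus
\begin{equation}\label{st1}
 W\le C(\eps+d)\quad\text{in }\overline\Omega.
\end{equation}

\medskip\noindent\emph{Step 2. The signed quantity.}
On $\partial\Omega$ we have $|w|\le W\le C\eps$, so $|w^*-Y|\le C\eps$ there by \eqref{ws}. Since $Y$ is harmonic, \eqref{ws}, \eqref{vh} and the maximum principle give $|w^*-Y|\le C(\eps+v_\eps)\le C\eps$ in $\Omega$. Therefore
\begin{equation}\label{st2}
 |w|\le C\eps\quad\text{in }\Omega.
\end{equation}

\medskip\noindent\emph{Step 3. The interior estimate.}
Estimate \eqref{main} is trivial if $\ell\ge1$, so let $\ell<1$. On $\{d\le\ell\}$, \eqref{st1} gives $W\le C\ell$. On $\{d>\ell\}$ we have $e^{-\eta/4}\le4/\eta\le4\sqrt\sigma$, and so
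\[
 r\le C\eps\sqrt\sigma=C\sigma\ell.
\]
There, Lemma \ref{kato}(a) and \eqref{st2} give $\eps^2\Delta W\ge\sigma(W-C\ell)$. By the maximum principle, $W\le C\ell$ in $\Omega$.

Lemmas \ref{kato}(c) and \ref{sub}(a) now give $|s|\le C\ell$. Finally, $|u|\le\|s\|_\infty+|r_3|$ and $|I-\mL S^a|\le\|s\|_\infty$. This proves \eqref{main}. \qed

\subsection{Proof of Theorem \ref{thm2}}
We have $\sigma\ell_*\le\eps$ and $r\le C\eps$. So \eqref{main} and \eqref{gen} imply
\begin{equation}\label{u1}
 |\eps^2\Delta g|+|u-s|+|s-K*s|\le C\eps\quad\text{in }\Omega.
\end{equation}
It follows that $|\Av_tg-g|\le C\eps(1+t^2)$ in $\Omega$. For $t<\eta$ this comes from \eqref{mv} and \eqref{u1}. For $t\ge\eta$ it comes from \eqref{st1}, since $d\le2\eps t$ at all the points involved. By \eqref{polar},
\[
 |K*g-g|+|M*g-\tfrac13g|\le C\eps\quad\text{in }\Omega.
\]
Let $z=g+\frac{4\pi}3s$. By \eqref{st2} and \eqref{u1}, in $\Omega$,
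\begin{align*}
 M*z&=M*g-\tfrac13g+\tfrac13w=O(\eps),\\
 z-K*z&=g-K*g+\tfrac{4\pi}3(s-K*s)=O(\eps).
\end{align*}
Lemma \ref{sub}(a) gives $|z|\le C\eps$. With $Z=T+\frac{4\pi}3\bar I$ we have $Z-Z^a=z+\frac{4\pi}3(u-s)$, and \eqref{Z} follows.

Since $H'\ge1$, problem \eqref{scal} has a unique solution: large constants of either sign are sub- and supersolutions. The temperature equation in \eqref{sys} is exactly
\[
 -\eps^2\Delta T+3\sigma H(T)=3\sigma Z.
\]
The maximum principle gives $\|T-\widetilde T\|_\infty\le\|Z-Z^a\|_\infty\le C\eps$. Since $S=\frac{3\kappa}{4\pi}(Z-T)+\sigma P(T)$, the estimate for $I-\widetilde I$ follows from \eqref{L}. \qed

\subsection{Proof of Theorem \ref{thm1}(i) and (ii)}
By \eqref{main}, it suffices to estimate $\mL S^a-I^a$. Fix $(x,\beta)$, and let $\Phi(t)$ be the bracket in \eqref{L} for $q=S^a$. If $d(x)\ge2d_0$, then $\Phi(t)=T_0^4(x)+O(\eps t)$ and $I^a=T_0^4(x)$. So the difference is $O(\eps)$.

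Let $d(x)<2d_0$. By \eqref{char}, $I^a=\int_0^\infty e^{-\tau}\Phi_0(\tau)\dd\tau$, where
\[
 \Phi_0(\tau)=T_0^4(x)+\chi(d(x))\Big[\mS_p(\eta-\tau\mu)\one_{\tau\mu<\eta}+\big(I_b(p,\beta)-T_\infty^4(p)\big)\one_{\tau\mu\ge\eta}\Big].
\]
Assume $\mu\ne0$. For $t\le t_*=c|\mu|/\eps$, define $\tau(t)$ by $d(x-\eps t\beta)=\eps(\eta-\tau\mu)$. If $c$ is small,
\[
 |\tau'(t)-1|\le C\eps t/|\mu|\le\tfrac12.
\]
So $d$ is monotone along this part of the ray, and $t\ge t_b$ exactly when $\tau(t)\mu\ge\eta$. In that case $d(x)\le\eps t$. The Lipschitz bounds on $T_0$, $\chi$, $\mS$ and $I_b$ therefore give
\[
 \Phi(t)=\Phi_0(\tau(t))+O(\eps t)\qquad(t\le t_*).
\]
Also,
\[
 |e^{-t}-\tau'(t)e^{-\tau(t)}|\le C\eps|\mu|^{-1}(t+t^2)e^{-t/2}.
\]
The tails of the two integrals contribute $O(e^{-t_*/2})=O(\eps/|\mu|)$. Changing variables, we obtain $|\mL S^a-I^a|\le C\eps/|\mu|$, which proves (ii).

In the slab, the same argument works for every $\mu$ with $\tau(t)=t$ and $t_*=d_0/\eps$. It gives $|\mL S^a-I^a|\le C\eps$, which proves (i). \qed

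\subsection{Proof of Theorem \ref{thm1}(iii)}
By uniqueness, all functions depend on $x$ only through $x_3$. At $x_3=1$ the Milne solution is constant, with $T_\infty=1$. At $x_3=0$,
\[
 H(T_\infty)=\Lambda\ge1+16\int_{\mu>0}\mu^2\dd\beta=1+\tfrac{32\pi}3>H(\tfrac32).
\]
So $\frac32<T_\infty\le2$ there, for every $\kappa$. Since $H(T_0)$ is affine, we get $1\le T_0\le2$, $T_0'\le-c$ and $T_0''\le-c$.

Let $h=h_0\ell_*$, where $h_0\le d_0$ is a small constant. By \eqref{dec}, on $0<x_3<h$,
\[
 \mT\le1-T_\infty+Ch/\ell\le-\tfrac14.
\]
On this interval $\chi=1$, and \eqref{f} gives
\[
 f=\int_{T_0}^{T_\infty}\big[P'(\tau)-P'(\tau+\mT)\big]\dd\tau\ge c\,x_3.
\]
Here $r_2=\eps^2T_0''-4\pi\sigma f$ exactly. Dividing the second equation of \eqref{gen} by $\sigma$, we find
\[
 \ell^2g''+4\pi(u-ag)=4\pi f-\ell^2T_0''\ge c\,(x_3+\ell^2).
\]
Multiply by $\zeta(x_3/h)$, where $0\le\zeta\in C_c^\infty(0,1)$ is fixed and nonzero, and integrate by parts twice. This gives
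\[
 c\,(h+\ell^2)\le C\,(1+\ell^2/h^2)\big(\|g\|_\infty+\|u\|_\infty\big).
\]
Both for $\ell\le1$ and for $\ell\ge1$, this implies $\|g\|_\infty+\|u\|_\infty\ge c\,\ell_*$. \qed

\section{Vanishing-scattering limit}\label{s6}
\begin{proof}[Proof of Theorem \ref{thm3}]
The claim is trivial for $\kappa\ge\frac12$. For $\kappa<\frac12$ we have $\ell\le\sqrt2\,\eps$. By Theorem \ref{thm1}, it suffices to show that the profiles \eqref{comp} differ from those for $\kappa=0$ by $O(\kappa)$.

Let $\phi=\mathbf I-\mathbf I_{\rm ns}$ and $g=\mathbf T-\mathbf T_{\rm ns}$. Write $\mathbf T^4-\mathbf T_{\rm ns}^4=ag$ with $0\le a\le4a_2^3$, and put $f=\kappa(\bar{\mathbf I}-\mathbf T^4)$. Then
\[
 \mu\partial_\eta\phi+\phi=ag+f,\qquad -g''=4\pi(\bar\phi-ag-f),
\]
with zero boundary data and $|f|\le a_2^4\kappa$. Theorem \ref{thmL}, with zero scattering coefficient, gives $|\phi|+|g|\le C\kappa$. Hence $|\Lambda-\Lambda_{\rm ns}|\le C\kappa$, and by the maximum principle $|Y-Y_{\rm ns}|\le C\kappa$. Since $H^{-1}$ is Lipschitz, the same bound holds for the differences of $T_\infty$ and of $T_0$. It therefore holds for those of $T^a$ and of $I^a$.
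\end{proof}

\end{document}
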